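\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ran}{Ran}

\begin{document}

\title[Unique continuation for spectral projections]
{A short proof of Klein's unique continuation principle for spectral projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Klein's scale-free unique continuation
principle for spectral projections of Schr\"odinger operators, with the same
dependence on all parameters. We prove an elementary Carleman inequality on the
whole punctured space, with the decaying weight $(|x|^{-1}+|x|^{-2})^\tau$, and add
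up its translates before introducing the potential. No local unique continuation
theorem, three-ball inequality, or selection of dominating boxes is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The theorem}
Let $d\ge1$ and $0<\delta\le\frac12$. The \emph{cells} are the cubes
$k+(-\frac12,\frac12)^d$, $k\in\Z^d$. For each $k$, let $B(y_k,\delta)$ be an open
ball contained in the cell with center $k$, and put
\[
W=\sum_{k\in\Z^d}\chi_{B(y_k,\delta)} .
\]
A \emph{box} is an open cube which is, up to a null set, a union of cells. On a box
$\Lambda$, let $\Delta_\Lambda$ be the Laplacian with Dirichlet, Neumann or periodic
boundary condition. We also allow $\Lambda=\R^d$. The potential $V$ is real,
measurable and bounded, $H_\Lambda=-\Delta_\Lambda+V$, and $\norm{\cdot}$ is the
$L^2$ norm.

\begin{theorem}\label{main}
There is $M_d>0$, depending only on $d$, with the following property. Let $\Lambda$
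be a box or $\R^d$, let $E_0>0$, and define $K$ and $\gamma>0$ by
\[
K=2\norm V_\infty+E_0,\qquad \gamma^2=\tfrac12\,\delta^{M_d(1+K^{2/3})}.
\]
Then for every closed interval $I\subset(-\infty,E_0]$ with $|I|\le2\gamma$,
\[
\chi_I(H_\Lambda)\,W\,\chi_I(H_\Lambda)\ \ge\ \gamma^2\,\chi_I(H_\Lambda).
\]
\end{theorem}

This is the main theorem of Klein \cite[Theorem 1.1]{K}. He states it for Dirichlet
and periodic conditions on cubes with center in $\Z^d$ and odd side
$L\ge72\sqrt d$, and these cubes are boxes. As in \cite{K}, it follows in a few
lines from the next estimate, which contains \cite[Theorem 2.2]{K}.

\begin{theorem}\label{obs}
There is $M_d>0$, depending only on $d$, such that if $\Lambda$ is a box or $\R^d$,
$\norm V_\infty\le K$, and $\psi$ is in the domain of $\Delta_\Lambda$, then
\begin{equation}\label{eq:obs}
\delta^{M_d(1+K^{2/3})}\norm\psi^2\le\norm{W\psi}^2+\delta^2\norm{H_\Lambda\psi}^2 .
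\end{equation}
\end{theorem}

We prove both theorems from scratch. They are the only results of
\cite[Section 2]{K} used for the Wegner estimates and the localization theorem of
that paper.

\subsection*{Previous results and proofs}
For periodic $V$ and $W$, estimates of this type are due to Combes, Hislop and Klopp
\cite{CHK} and, with control of the constants, to Germinet and Klein \cite{GK}.
Rojas-Molina and Veseli\'c \cite{RV} removed periodicity for single eigenfunctions.
I know of two routes to Theorem~\ref{main}.

The first is Klein's, extended to singular potentials by Klein and Tsang \cite{KT}.
It has three stages.
\begin{enumerate}
\item[(a)] One starts from the Carleman estimate in a ball of Escauriaza--Vessella
\cite{EV} and Bourgain--Kenig \cite{BK}.
\item[(b)] One derives the local quantitative unique continuation theorem of Bourgain
and Klein \cite{BKl}. This needs a cutoff near the center of the ball and another
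near its boundary. To absorb the error from the outer cutoff, the Carleman parameter
is chosen in terms of a ratio of two local norms of $\psi$.
\item[(c)] One selects the ``dominating boxes'' of \cite{RV}, on which that ratio is
bounded, shows that they carry half the mass of $\psi$, and pairs each of them with a
ball in a nearby cell.
\end{enumerate}

The second route goes through interpolation inequalities. Naki\'c, T\"aufer,
Tautenhahn and Veseli\'c \cite{NTTV1,NTTV2} used it to prove the best known result for
bounded potentials, which allows $I=(-\infty,E_0]$ with the constant
$\delta^{N_d(1+\norm V_\infty^{2/3}+\sqrt{E_0})}$. See \cite{DRST} for singular
potentials. They use an extra variable, two Carleman estimates and two interpolation
inequalities. Tautenhahn and Veseli\'c \cite{TV} treat variable coefficients by
three-annuli inequalities, chaining and covering. On this route too, one starts from
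an estimate of type (a), cuts off at an outer boundary, and then has to control the
outer error terms.

Stollmann and Stolz \cite{SS} prove an uncertainty principle by bounding Dirichlet
Laplacians from below, but it is limited to low energies.

\subsection*{What is new}
The contribution is the proof. We use a radial Carleman inequality that holds on all
of $\R^d\setminus\{0\}$ (Lemma~\ref{one}), so there is no outer error term. By itself
this inequality cannot absorb a bounded potential, because its left side carries an
extra factor $(1+|x|)^{-5}$. But when we \emph{first} sum it over all the centers
$y_k$, the nearest center dominates both sides and that factor becomes a constant.
The result is one global inequality (Lemma~\ref{many}),
\[
\tau^{3/2}\norm{wu}\le C_0\norm{w\Delta u},\qquad
w=(\rho^{-1}+\rho^{-2})^\tau,\quad \rho(x)=\min_k|x-y_k|,
\]
from which Theorem~\ref{obs} follows by cutting $\psi$ off inside the balls.

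Thus stage (a) is replaced by a direct computation, given in full. A bound on a
lattice sum removes the need for the local theorem (b), the selection (c), and the
interpolation inequalities. The parameter $\tau$ depends only on $d$ and $K$, and no
choice in the proof depends on $\psi$. To my knowledge, Lemma~\ref{many} and this
derivation are new. We do not reprove the long-interval theorem of \cite{NTTV1}.

Several ingredients are borrowed. The method of Lemma~\ref{one}, a convexified
logarithmic weight and a splitting into symmetric and antisymmetric parts, is
classical; see \cite[Section 17.2]{H}. Global Carleman weights adapted to a fixed
observation set go back to Fursikov and Imanuvilov \cite{FI}, and were constructed for
a network of balls in $\R^d$ by Burq and Joly \cite{BJ}. Combining several weights, so
that one dominates where another degenerates, appears in \cite{B,Wa}. The extension by
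reflection and the deduction of Theorem~\ref{main} from Theorem~\ref{obs} are as in
\cite{GK,K}.

\section{The Carleman inequality}

From now on $C$ denotes constants depending only on $d$, and
\[
h(r)=\frac1r+\frac1{r^2}\qquad(r>0).
\]

\begin{lemma}\label{one}
For $\tau\ge1$ and real $u\in C_c^\infty(\R^d\setminus\{0\})$,
\[
\tau^3\int\frac{h(|x|)^{2\tau}}{(1+|x|)^5}\,u^2\,dx
\le\int h(|x|)^{2\tau}(\Delta u)^2\,dx .
\]
\end{lemma}

\begin{proof}
Write $x=r\omega$ with $r=e^t$ and $\omega\in\Sph^{d-1}$, so that
$dx=r^d\,dt\,d\omega$. Primes denote $\partial_t=r\partial_r$. With $a=(d-2)/2$,
\[
r^2\Delta=(\partial_t+a)^2+T,\qquad T=\Delta_{\Sph^{d-1}}-a^2 .
\]
(If $d=1$, the sphere consists of two points and its Laplacian is $0$.) We only use
that $T$ acts in the variable $\omega$ and is symmetric. Put
\[
m=r^{a-1}h(r)^\tau,\qquad f=mu,\qquad p=a-\frac{m'}m=1+\tau+\frac{\tau}{1+r}.
\]
Then $m\,r^2\Delta u=(\partial_t+p)^2f+Tf=Sf+Af$, where
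\[
Sf=f''+p^2f+Tf,\qquad Af=2pf'+p'f .
\]
The function $q=-p'$ satisfies
\[
q=\frac{\tau r}{(1+r)^2}>0,\qquad q''=\Bigl(1-\frac{6r}{(1+r)^2}\Bigr)q\le q .
\]
In $L^2(dt\,d\omega)$, integration by parts in $t$ gives
\begin{align*}
\ip{f''}{Af}&=\iint\bigl(2q(f')^2-\tfrac12q''f^2\bigr),\\
\ip{p^2f}{Af}&=\iint 2p^2qf^2,\\
\ip{Tf}{Af}&=\int_\R\bigl(p\,\ip{Tf}{f}_{L^2(d\omega)}\bigr)'\,dt=0 .
\end{align*}
Since $m^2=r^{d-4}h^{2\tau}$ and $p\ge\tau\ge1$, we conclude that
\begin{align*}
\int h^{2\tau}(\Delta u)^2\,dx=\iint(Sf+Af)^2
&\ge2\ip{Sf}{Af}\ge\iint(4p^2-1)\,qf^2\\
&\ge\tau^2\iint qf^2=\tau^3\int\frac{h^{2\tau}u^2}{r^3(1+r)^2}\,dx .
\end{align*}
Finally, $r^3(1+r)^2\le(1+r)^5$.
\end{proof}

Let $Y=\{y_k:k\in\Z^d\}$ and $\rho(x)=\dist(x,Y)$. Every cell contains a point of
$Y$, so $\rho\le\sqrt d$.

\begin{lemma}\label{many}
There is $C_0$, depending only on $d$, such that for $\tau\ge d$ and real
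$u\in C_c^\infty(\R^d\setminus Y)$,
\[
\tau^{3/2}\norm{wu}\le C_0\norm{w\Delta u},\qquad\text{where } w=h(\rho)^\tau .
\]
\end{lemma}

\begin{proof}
Let $r_k=|x-y_k|$. Apply Lemma~\ref{one} with center $y_k$ and sum over $k$:
\[
\tau^3\int\Bigl(\sum_k\frac{h(r_k)^{2\tau}}{(1+r_k)^5}\Bigr)u^2\,dx
\le\int\Bigl(\sum_kh(r_k)^{2\tau}\Bigr)(\Delta u)^2\,dx .
\]
The sum on the left is at least $(1+\sqrt d)^{-5}w^2$, as we see by keeping one term
with $r_k=\rho$.

For the sum on the right, note that $(1+r)h(r)=(1+1/r)^2$ is decreasing. Hence
\[
\frac{h(r_k)}{h(\rho)}\le\frac{1+\rho}{1+r_k}\le1 .
\]
Since $2\tau\ge d+1$, this gives
\[
\sum_kh(r_k)^{2\tau}\le w^2\sum_k\Bigl(\frac{1+\sqrt d}{1+r_k}\Bigr)^{d+1}\le Cw^2 .
\]
The last step uses $1+|x-k|\le(1+\sqrt d)(1+r_k)$ and
$\sup_x\sum_{k\in\Z^d}(1+|x-k|)^{-d-1}<\infty$.
\end{proof}

\section{Proofs of the theorems}

Fix $\theta\in C_c^\infty(B(0,1))$ with $0\le\theta\le1$ and $\theta=1$ on
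$B(0,\frac12)$. Write $H=-\Delta+V$.

\begin{proof}[Proof of Theorem~\ref{obs} for $\Lambda=\R^d$]
Both sides of \eqref{eq:obs} are continuous on the Sobolev space
$\mathrm H^2(\R^d)$ and additive over real and imaginary parts. So we may assume that
$\psi\in C_c^\infty(\R^d)$ is real. Put
\[
\eta(x)=\sum_k\theta\Bigl(\frac{x-y_k}\delta\Bigr)^2,\qquad
u=(1-\eta)\psi,\qquad \tau=d+(2C_0K)^{2/3}.
\]
The function $u$ vanishes where $\rho<\delta/2$, so Lemma~\ref{many} gives
\[
\tau^{3/2}\norm{wu}\le C_0\norm{wHu}+C_0K\norm{wu}.
\]
As $C_0K\le\frac12\tau^{3/2}$ and $\tau\ge1$, it follows that
$\norm{wu}\le2C_0\norm{wHu}$. On the support of $u$ we have
$\delta/2\le\rho\le\sqrt d$, and so $d^{-1/2}\le h(\rho)\le5\delta^{-2}$. Therefore
\begin{equation}\label{eq:u}
\norm u\le2C_0\bigl(5\sqrt d\,\delta^{-2}\bigr)^\tau\norm{Hu}.
\end{equation}

We now bound
\[
Hu=(1-\eta)H\psi+2\nabla\eta\cdot\nabla\psi+(\Delta\eta)\psi
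\]
in terms of $N=\norm{W\psi}+\norm{H\psi}$. The balls are disjoint, so
\[
0\le\eta\le W\le1,\qquad|\nabla\eta|^2\le C\delta^{-2}\eta,\qquad
|\Delta\eta|\le C\delta^{-2}W .
\]
Integrating $|\nabla\psi|^2=\frac12\Delta(\psi^2)-\psi\Delta\psi$ against $\eta$
gives Caccioppoli's inequality
\[
\int\eta|\nabla\psi|^2=\frac12\int(\Delta\eta)\psi^2+\int\eta\psi\,(H\psi-V\psi)
\le C\delta^{-2}(1+K)N^2 .
\]
Hence $\norm{Hu}\le C\delta^{-2}(1+K)^{1/2}N$, and by \eqref{eq:u},
\[
\norm\psi\le\norm{W\psi}+\norm u
\le C(1+K)^{1/2}\bigl(5\sqrt d\,\delta^{-2}\bigr)^{\tau+1}N
\le\delta^{-C(1+K^{2/3})}N .
\]
The last step uses $\delta\le\frac12$, $\tau\le C(1+K^{2/3})$ and
$(1+K)^{1/2}\le2^{1+K^{2/3}}$. Since
$N^2\le\delta^{-3}\bigl(\norm{W\psi}^2+\delta^2\norm{H\psi}^2\bigr)$, we obtain
\eqref{eq:obs}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{obs} for a box $\Lambda$ of side $L$]
Extend $\psi$, $V|_\Lambda$ and $W|_\Lambda$ to $\R^d$, keeping the same letters. For
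the periodic condition, extend them periodically. Otherwise use repeated reflection in
the faces of $\Lambda$: even for $V$ and $W$, and odd (Dirichlet) or even (Neumann)
for $\psi$. These translations and reflections permute the cells. So the new $W$ again
comes from one ball of radius $\delta$ in each cell, and still $\norm V_\infty\le K$.

The extended $\psi$ is $2L$-periodic and lies in $\mathrm H^2_{\rm loc}(\R^d)$.
Indeed, it is given by the expansion of $\psi$ in the trigonometric eigenfunctions of
$\Delta_\Lambda$, which converges in $\mathrm H^2(\R^d/2L\Z^d)$ because $\psi$ is in
the domain of $\Delta_\Lambda$. For each $F\in\{\psi,W\psi,H\psi\}$, the function
$|F|^2$ is the periodic or even extension of its restriction to $\Lambda$.

Let $\theta_R(x)=\theta(x/R)$. By periodicity and Riemann sums, each such $F$
satisfies
\[
\lim_{R\to\infty}R^{-d}\norm{\theta_RF}_{L^2(\R^d)}^2
=L^{-d}\norm\theta_{L^2(\R^d)}^2\,\norm F_{L^2(\Lambda)}^2 .
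\]
Also, $H(\theta_R\psi)-\theta_RH\psi=-2\nabla\theta_R\cdot\nabla\psi-(\Delta\theta_R)\psi$
has norm $O(R^{d/2-1})$ in $L^2(\R^d)$. Apply \eqref{eq:obs} on $\R^d$ to
$\theta_R\psi$, divide by $R^d$, and let $R\to\infty$. This gives \eqref{eq:obs} on
$\Lambda$ with the same $M_d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $M_d$ from Theorem~\ref{obs}. Since $H_\Lambda\ge-\norm V_\infty$, we may assume
that $I$ is a nonempty subinterval of $[-\norm V_\infty,E_0]$. Its midpoint $E$ then
satisfies $\norm{V-E}_\infty\le K$. If $\psi\in\Ran\chi_I(H_\Lambda)$, then $\psi$ is
in the domain of $\Delta_\Lambda$ and $\norm{(H_\Lambda-E)\psi}\le\gamma\norm\psi$.
Theorem~\ref{obs} for the potential $V-E$ gives
\[
2\gamma^2\norm\psi^2\le\norm{W\psi}^2+\gamma^2\norm\psi^2 .
\]
Since $W^2=W$, this says that $\ip\psi{W\psi}\ge\gamma^2\norm\psi^2$.
\end{proof}

\end{document}
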